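# Parabolic restriction preserves unitarity for all rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bezrukavnikov–Etingof restriction functors send unitary modules to unitary modules with unitary monodromy. This holds for every finite group, every real parameter and every parabolic subgroup, and proves conjectures of Etingof and Stoica. More generally, we construct a restriction operation on nondegenerate contravariant Hermitian forms and show that it computes the asymptotic signature of every irreducible module.

## 1. Introduction

Let $\mathfrak h$ be a finite-dimensional Hermitian space and $W\subset U(\mathfrak h)$ a finite group with set of reflections $S$. Let $c:S\to\mathbb C$ be a conjugation-invariant function which is *real*, meaning $c_{s^{-1}}=\overline{c_s}$. Let $\mathcal O$ be category $\mathcal O$ for the rational Cherednik algebra $H=H_c(W,\mathfrak h)$. A module in $\mathcal O$ is *Hermitian* if it is equipped with a nondegenerate contravariant Hermitian form, and *unitary* if this form is positive definite. Every irreducible module admits a Hermitian structure [ES].

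Let $W'$ be a parabolic subgroup, that is, the stabilizer of a point. Put $\mathfrak a=\mathfrak h^{W'}$ and $\mathfrak h'=\mathfrak a^\perp$, and let $\mathfrak a_{\rm reg}$ be the set of points with stabilizer exactly $W'$. For $b\in\mathfrak a_{\rm reg}$, Bezrukavnikov and Etingof [BE] define an exact functor $\operatorname{Res}_b$ from $\mathcal O$ to category $\mathcal O$ for $H'=H_c(W',\mathfrak h')$. The modules $\operatorname{Res}_bM$ form a local system on $\mathfrak a_{\rm reg}$. For $W'=1$ this is the KZ functor of [GGOR].

Etingof conjectured that $\operatorname{Res}_b$ preserves unitarity; see [N, Conjecture 1.2]. Stoica [St, §4] conjectured that it does so with unitary monodromy.

### Previous results

The best results I know of are the following.

- Stoica [St] treated $W=S_n$ and $W'=1$.
- Shelley-Abrahamson [SA] treated finite Coxeter groups and $W'=1$. For these groups he also proved that KZ computes the asymptotic signature of an irreducible module of full support.
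- Norton [N, Theorem 1.3] proved Etingof's conjecture for $W=B_n$, at the parameters attached to a level two Fock space, when $W'=B_{n-1}$. She also treated $W'=B_{n-e}\times S_e$ for modules of positive depth in the $\mathfrak{sl}_\infty$-crystal. Her proof is a case analysis based on Griffeth's classification [G].
- Zhao [Z] studied $W'=1$ for $G(r,1,n)$ at generic parameters.
- Losev [Lo] proved that restriction commutes with duality up to isomorphism. That result does not address positivity.

### New results

**Theorem A.** *Let $(M,\beta)$ be a Hermitian module. Each $\operatorname{Res}_bM$ carries a canonical nondegenerate contravariant Hermitian form $\beta_b$ with the following properties.*

1. *Parallel transport in $\mathfrak a_{\rm reg}$ and the natural maps $g:\operatorname{Res}_bM\to\operatorname{Res}_{gb}M$, $g\in W$, are isometries.*
2. *If $\beta$ is positive definite, so is $\beta_b$.*

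*In particular, if $M$ is unitary, then*
$$\operatorname{Res}_bM=\bigoplus_i L_i\boxtimes V_i,$$
*where the $L_i$ are irreducible unitary $H'$-modules and the $V_i$ are unitary representations of $\pi_1(\mathfrak a_{\rm reg},b)$.*

Thus both conjectures hold in full. Taking $W'=1$, the KZ functor of every complex reflection group sends unitary modules to unitary representations of the braid group.

Write $i_+$ and $i_-$ for the positive and negative indices of inertia of a Hermitian form. Let $L_{\le T}$ be the sum of the weight spaces of the Euler element with weight at most $T$.

**Theorem B.** *Let $(L,\beta)$ be an irreducible Hermitian module with support $W\mathfrak a$. Put $d=\dim\mathfrak a$ and $\ell=[W:N_W(W')]$. For $b\in\mathfrak a_{\rm reg}$,*
$$i_\pm(\beta|_{L_{\le T}})=\ell\, i_\pm(\beta_b)\,\frac{T^d}{d!}+o(T^d)\qquad(T\to\infty).$$

Here $\operatorname{Res}_bL$ is nonzero and finite-dimensional [BE]. Theorem B extends Shelley-Abrahamson's signature theorem to all groups and all supports. Extensions in these directions are raised in [SA, §6].

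Section 7 gives applications to annihilators and supports of unitary modules.

The form $\beta_b$ is obtained as a limit of Gram forms of coherent states located at $tb$, as $t\to\infty$. The idea of studying all $W$-translates of a Dunkl kernel through one system of ordinary differential equations is due to Rösler and de Jeu [RJ], in the scalar Coxeter case. The proofs of Theorems A and B use no classification.

## 2. Preliminaries

### 2.1 The algebra

Sesquilinear forms are linear in the first variable. For $s\in S$, let $\alpha_s\in\mathfrak h^*$ be a linear form of norm one that vanishes on the mirror of $s$ and depends only on that mirror. Write $s\alpha_s=\lambda_s\alpha_s$ and
$$\kappa_s=\frac{2c_s}{1-\lambda_s},\qquad\text{so that}\qquad\overline{\kappa_s}=\kappa_{s^{-1}}.$$

The algebra $H$ is generated by $W$, commuting elements $x\in\mathfrak h^*$, and commuting elements $y_v$ for $v\in\mathfrak h$. The group acts on these elements in the natural way, and
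$$[y_v,x]=x(v)-\sum_s c_s\,\alpha_s(v)\,x(\alpha_s^\vee)\,s.$$
Here $\alpha_s^\vee$ is orthogonal to the mirror and $\alpha_s(\alpha_s^\vee)=2$.

Put $x_v=(\cdot,v)$. There is an antilinear anti-involution with $y_v^\dagger=x_v$ and $w^\dagger=w^{-1}$. A form is *contravariant* if $a^\dagger$ is adjoint to $a$ for all $a\in H$.

Let $x_i,y_i$ correspond to an orthonormal basis. The Euler element is
$$\mathbf h=\sum_i x_iy_i+\zeta,\qquad \zeta=\tfrac12\dim\mathfrak h-\sum_s\kappa_ss.$$
It satisfies $\mathbf h^\dagger=\mathbf h$, $[\mathbf h,x]=x$ and $[\mathbf h,y]=-y$. The Euler element of $H'$ is denoted $\mathbf h'$.

We use the following standard facts [GGOR, ES]. The standard module $\Delta(\tau)=\mathbb C[\mathfrak h]\otimes\tau$ has action
$$y_v=\partial_v\otimes1+\sum_s\kappa_s\alpha_s(v)\,\alpha_s^{-1}(s-1)\otimes s. \tag{1}$$
Its lowest weight $h(\tau)=\zeta|_\tau$ is real. Its head $L(\tau)$ is irreducible, and its other composition factors $L(\sigma)$ have $h(\sigma)>h(\tau)$.

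Every $M\in\mathcal O$ has finite length and is the direct sum of finite-dimensional generalized $\mathbf h$-eigenspaces $M_\mu$. The weights $\mu$ lie in finitely many sets $h(\tau)+\mathbb Z_{\ge0}$. The nilpotent part of $\mathbf h$ is an $H$-endomorphism of $M$.

Let $M^\circ=\bigoplus_\mu M_\mu^*$ and $M^*=\prod_\mu M_\mu^*$. These are right $H$-modules. A *pairing* will mean a sesquilinear map $K:M_1^\circ\times M_2^\circ\to\mathbb C$ satisfying
$$K(fa,g)=K(f,ga^\dagger).$$
Different weights are orthogonal under a pairing. For $f\in M_1^*$ and $g\in M_2^*$, put
$$K_\mu(f,g)=K(f_\mu,g_\mu),\qquad K(f,g)=\sum_\mu K_\mu(f,g),$$
whenever the series converges absolutely. The adjointness identity persists for these series, by reindexing. Passing to the dual form identifies Hermitian structures on $M$ with nondegenerate Hermitian pairings on $M^\circ$. This preserves inertia in each weight.

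### 2.2 Restriction

Suppose first that $W'=W$. Then $M=M_0\otimes\mathbb C[\mathfrak a]$, where $M_0=\operatorname{Res}_bM$ is the space killed by all $y_v$ with $v\in\mathfrak a$. The connection is trivial, and $\beta$ is the product of $\beta|_{M_0}$ with the positive definite Fock form. Theorems A and B are immediate in this case. In Sections 2–6 we therefore assume $W'\ne W$, so that $0\notin\mathfrak a_{\rm reg}$.

Put $d=\dim\mathfrak a$. Write $v=v^{\mathfrak a}+v'$ according to $\mathfrak h=\mathfrak a\oplus\mathfrak h'$, and put $x'=x|_{\mathfrak h'}$. Let $I$ denote the ideal generated by $\mathfrak h'^*$.

We use the following description of restriction [BE, Theorem 3.2 and §3.7]. The modules $N_p=\operatorname{Res}_pM$ are the fibres of a direct sum $\bigoplus_\nu\mathcal N_\nu$ of vector bundles on $\mathfrak a_{\rm reg}$, graded by $\mathbf h'$. It has a flat connection $\nabla$ commuting with $H'$. The completion of $M$ along $\mathfrak a_{\rm reg}$ is $\prod_\nu\mathcal N_\nu$. The image $\widehat m$ of $m\in M$ in this completion satisfies
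$$\widehat{wm}=w\widehat m\quad(w\in W'),\qquad \widehat{xm}(p)=(x(p)+x')\widehat m(p),$$
$$\widehat{y_vm}=(\nabla_{v^{\mathfrak a}}+y_{v'})\widehat m+\sum_{s\notin W'}r_s(p,v)\,(\widehat{sm}-\widehat m),$$
where
$$r_s(p,v)=\frac{\kappa_s\alpha_s(v)}{\alpha_s(p)+\alpha_s'}$$
is expanded as a power series on $\mathfrak h'$. In particular, $N_p/I^kN_p$ is the fibre at $p$ of the $\mathbb C[\mathfrak a]$-module $M/I^kM$.

### 2.3 Coherent states

Choose one logarithm of $\alpha_s(p)$ for each mirror not containing $\mathfrak a$, and put
$$\delta=\prod_{s\notin W'}(\alpha_s(p)+\alpha_s')^{\kappa_s}.$$
This is an invertible $W'$-invariant power series on $\mathfrak h'$, and $\partial_v\log\delta=\sum_{s\notin W'}r_s(p,v)$. The sum of the $\kappa_s$ belonging to one mirror is real. Hence two branches of $\delta$ differ by a constant of modulus one.

A *chart* is a convex open cone in $\mathfrak a_{\rm reg}$ together with a branch of $\delta$. On a chart we identify all $N_p$ with one module $N$ by parallel transport. Define
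$$\Psi_p:N^\circ\to M^*,\qquad(\Psi_p\phi)(m)=\phi\big(\delta^{-1}\widehat m(p)\big).$$
This map is natural in $M$, and its values on each $m$ are holomorphic in $p$.

Let $N^\circ[k]$ be the annihilator of $I^kN$. These finite-dimensional spaces exhaust $N^\circ$. They are stable under $W'$, $\mathbf h'$ and the operators $x'$, and the $x'$ act nilpotently on them. The map $\Psi_p$ identifies $N^\circ[k]$ with the dual of the fibre of $M/I^kM$ at $p$. In particular, $\Psi_p$ is injective.

The formulas of §2.2 become
$$(\Psi_p\phi)w=\Psi_p(\phi w)\quad(w\in W'),\qquad(\Psi_p\phi)x=x(p)\Psi_p\phi+\Psi_p(\phi x'), \tag{2}$$
$$(\Psi_p\phi)y_v=\partial_{v^{\mathfrak a}}\Psi_p\phi+\Psi_p(\phi y_{v'})+\sum_{s\notin W'}\Psi_p\big(\phi\, r_s(p,v)\big)s. \tag{3}$$

Apply these to $\mathbf h$. The terms with $s\notin W'$ cancel, leaving
$$(\Psi_p\phi)\mathbf h=\frac{d}{dt}\Big|_{t=1}\Psi_{tp}\phi+\Psi_p\big(\phi(\mathbf h'+d/2)\big).$$
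Integration gives
$$\Psi_{tp}\phi=\Psi_p\big(\phi\, t^{-\mathbf h'-d/2}\big)\,t^{\mathbf h}\qquad(t>0). \tag{4}$$

Finally, the natural map $g:N_p\to N_{gp}$ satisfies $\widehat{gm}(gp)=g\widehat m(p)$. Since the $\alpha_s$ have norm one,
$$(\Psi_{gp}\phi)g=\omega\,\Psi_p(\phi g), \tag{5}$$
where $\omega$ is a constant of modulus one depending on the charts.

## 3. The limit pairing

Fix a pairing $K$ of $M_1^\circ$ with $M_2^\circ$, and let $N_1,N_2$ be the restrictions of $M_1,M_2$. The points $p$ and $q$ each range over a chart. The letter $C$ denotes constants that may change from line to line.

**Lemma 1.** *Fix $\phi\in N_1^\circ$, $\psi\in N_2^\circ$, points $p_0,q_0$, and $R>|p_0||q_0|$. For $(p,q)$ near $(p_0,q_0)$, all $w\in W$ and all $\mu\ge0$,*
$$\big|K_\mu\big((\Psi_p\phi)w,\Psi_q\psi\big)\big|\le C\,\frac{R^\mu}{\Gamma(\mu+1)}.$$

*Proof.* Choose $k$ with $\phi\in N_1^\circ[k]$ and $\psi\in N_2^\circ[k]$. Let $A_\mu$ be the tuple, indexed by $w\in W$, of the forms $K_\mu((\Psi_p\,\cdot)w,\Psi_q\,\cdot)$ on $N_1^\circ[k]\times N_2^\circ[k]$. All the $A_\mu$ lie in one finite-dimensional space.

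Contravariance gives
$$K_\mu\big(f(\mathbf h-\zeta),g\big)=\sum_iK_{\mu-1}(fx_i,gx_i).$$
The nilpotent part of $\mathbf h$ is an endomorphism of $M_1$, so by naturality it acts through $N_1^\circ[k]$. Using (2), we obtain a recursion
$$(\mu+Z)A_\mu=X(p,q)A_{\mu-1}.$$
Here $Z$ is a constant operator and $X(p,q)$ is continuous in $(p,q)$. On the $w$-component, $X(p,q)$ is the scalar $(p,wq)$ plus a nilpotent operator.

Thus $X(p_0,q_0)$ has spectral radius less than $R$. In a suitable norm, $\|X(p,q)\|\le R_1<R$ near $(p_0,q_0)$. For large $\mu$ this gives $\|A_\mu\|\le(R/\mu)\|A_{\mu-1}\|$, which proves the bound. ∎

Consequently $K((\Psi_p\phi)w,\Psi_q\psi)$ converges locally uniformly. It is holomorphic in $p$ and antiholomorphic in $q$, and may be differentiated termwise.

Let $P\subset N_1^\circ$ and $Q\subset N_2^\circ$ be finite-dimensional subspaces stable under all $x'$. For $t\ge1$ define forms on $P\times Q$ by
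$$G_w(\phi,\psi)=K\big((\Psi_{tp}\phi)w,\Psi_{tq}\psi\big),\qquad w\in W.$$
Differentiate using (3), move each $y$ to the other argument by contravariance, and apply (2). The result is
$$
\begin{aligned}
\frac d{dt}G_w(\phi,\psi)={}&2t\,(p,wq)\,G_w(\phi,\psi)+G_w(\phi x'_{wq},\psi)+G_w(\phi,\psi x'_{w^{-1}p})\\
&-\sum_{s\notin W'}\Big[G_{sw}\big(\phi\, r_s(tp,p),\psi\big)+G_{ws^{-1}}\big(\phi,\psi\, r_s(tq,q)\big)\Big].
\end{aligned}\tag{6}
$$
On $P$ and $Q$ we have $r_s(tp,v)=O(1/t)$, locally uniformly in $p$ and $v$.

**Lemma 2.** *Let $u_1,u_2$ be $C^1$ functions on $[1,\infty)$ with values in finite-dimensional Hermitian spaces. Put $U=\|u_1\|$ and $V=\|u_2\|$. Suppose that $\gamma>0$, that $U(1),V(1)\le C$, and that almost everywhere*
$$\|u_1'\|\le CV/t,\qquad V'\le(C-2\gamma t)V+CU/t.$$
*Then $u_1$ has a limit $u_\infty$, and $\|u_1-u_\infty\|+V=O(t^{-2})$. If $u_\infty=0$, then $U+V=O(e^{-\gamma t^2/2})$. The implied constants depend only on $C$ and $\gamma$.*

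*Proof.* Put $t_0=\max(1,2C/\gamma)$. Gronwall's inequality bounds $U$ and $V$ on $[1,t_0]$. For $t\ge t_0$,
$$V'\le-\gamma tV+CU/t,\qquad (V/t)'\le-\gamma V+CU/t^2. \tag{7}$$
Hence $(U+V/t)'\le Ct^{-2}(U+V/t)$, so $U$ is bounded. The first inequality in (7) now gives $V=O(t^{-2})$. Therefore $u_1'=O(t^{-3})$, which proves the first assertion.

For $t\ge t_0$ we also have
$$(U-V/t)'\ge-Ct^{-2}(U-V/t)+(\gamma-C/t-C/t^3)V\ge-Ct^{-2}(U-V/t).$$
If $U-V/t$ is positive at some $t\ge t_0$, it is therefore bounded below by a positive constant from then on. So $u_\infty=0$ forces $U\le V/t$ for all $t\ge t_0$. Then (7) gives $V'\le(-\gamma t+Ct^{-2})V$, which proves the second assertion. ∎

**Proposition 3.** *Fix $b\in\mathfrak a_{\rm reg}$ and use one chart containing $b$ for both arguments. There is a pairing $K'$ of the $H'$-modules $N_1^\circ,N_2^\circ$ such that, for fixed $\phi,\psi$ and uniformly for $p,q$ near $b$,*
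$$e^{-t^2(p,q)}G_w(\phi,\psi)=\begin{cases}K'(\phi w,\psi)+O(t^{-2}),&w\in W',\\ O(t^{-2}),&w\notin W'.\end{cases} \tag{8}$$

*Proof.* For $w\notin W'$ we have $|b|^2-\operatorname{Re}(b,wb)=|b-wb|^2/2>0$. Choose $\gamma>0$ and a small closed ball about $b$ on which
$$\operatorname{Re}(p,wq)\le\operatorname{Re}(p,q)-\gamma\qquad(w\notin W').$$
Put
$$u_1=e^{-t^2(p,q)}(G_w)_{w\in W'},\qquad u_2=e^{-t^2(p,q)}(G_w)_{w\notin W'},$$
and use Hermitian norms for which the different components are orthogonal.

If $w\in W'$, then $wq=q$ and $x'_{wq}=x'_{w^{-1}p}=0$. Also $sw,ws^{-1}\notin W'$ for $s\notin W'$. Hence (6) gives the hypotheses of Lemma 2, uniformly in $p,q$. This proves (8), except that $K'$ might depend on $p$ and $q$.

For $v\in\mathfrak a$, differentiate in $p$ using (2), (3) and contravariance:
$$\partial_v\big(e^{-t^2(p,q)}G_1(\phi,\psi)\big)=-t\,e^{-t^2(p,q)}\sum_{s\notin W'}G_s\big(\phi\, r_s(tp,v),\psi\big)=O(t^{-2}).$$
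The function being differentiated is holomorphic in $p$, so its limit is independent of $p$. The same argument applies to $q$.

It remains to check that $K'$ is a pairing. Invariance under $W'$ follows from (2). For $v\in\mathfrak h'$, the identity $K(fy_v,g)=K(f,gx_v)$ reads
$$G_1(\phi y_v,\psi)+\sum_{s\notin W'}G_s\big(\phi\, r_s(tp,v),\psi\big)=G_1(\phi,\psi x_v).$$
Passing to the limit gives $K'(\phi y_v,\psi)=K'(\phi,\psi x_v)$. Symmetrically, $K'(\phi x_v,\psi)=K'(\phi,\psi y_v)$. ∎

In particular,
$$K'_b(\phi,\psi)=\lim_{t\to\infty}e^{-t^2|b|^2}K(\Psi_{tb}\phi,\Psi_{tb}\psi). \tag{9}$$
This does not depend on the branch of $\delta$. It is flat in $b$ by Proposition 3, and $W$-equivariant by (5).

## 4. Nondegeneracy

We first prove a lower bound for Dunkl eigenfunctions. It requires no positivity assumption on the contravariant form.

**Lemma 4.** *Let $|b|=1$. Let $0\ne F\in\mathbb C[[\mathfrak h]]\otimes\tau$ satisfy $y_vF=(v,b)F$ for all $v$, with the action (1). Then $F$ is entire, and there are $k,C$ such that for all large $t$,*
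$$\max_{|\alpha|<k}|(\partial^\alpha F)(t^2b)|\ge e^{t^2-Ct}.$$

*Proof.* Use the ordinary Fock norm
$$\|f\|^2=\pi^{-\dim\mathfrak h}\int_{\mathfrak h}|f(z)|^2e^{-|z|^2}\,dz.$$
Monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. If $f^{(j)}$ denotes the homogeneous part of degree $j$, then
$$\sum_i\|\partial_if\|^2=\sum_jj\,\|f^{(j)}\|^2. \tag{10}$$

In orthonormal coordinates with $z_1=\alpha_s$, the operator $\alpha_s^{-1}(s-1)$ sends $z_1^m$ to $(\lambda_s^m-1)z_1^{m-1}$ and commutes with the other coordinates. Its norm is therefore at most $2$. By (1), there is $C_0>0$ with
$$\sum_i\|(y_i-\partial_i)f\|^2\le C_0^2\|f\|^2.$$

The equations $y_iF^{(j)}=\bar b_iF^{(j-1)}$ give $(\sqrt j-C_0)\|F^{(j)}\|\le\|F^{(j-1)}\|$. Thus $F$ is entire, and $F_t(z):=F(tz)$ has finite norm for all $t>0$. Since $y_iF_t=t\bar b_iF_t$,
$$\sum_i\|(\partial_i-t\bar b_i)F_t\|^2\le C_0^2\|F_t\|^2. \tag{11}$$
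By (10) and (11), for $t\ge C_0$,
$$\frac t2\,\frac d{dt}\|F_t\|^2=\sum_i\|\partial_iF_t\|^2\ge(t-C_0)^2\|F_t\|^2.$$
Hence $\|F_t\|\ge C^{-1}e^{t^2/2-2C_0t}$ for these $t$.

Now put
$$\Phi_t(z)=e^{-t(z,b)-t^2/2}F_t(z+tb).$$
This translation preserves the Fock norm and carries $\partial_i-t\bar b_i$ to $\partial_i$. So (10) and (11) give
$$\sum_jj\,\|\Phi_t^{(j)}\|^2\le C_0^2\|\Phi_t\|^2.$$
Choose $k\ge2C_0^2$. The terms of degree less than $k$ then carry at least half of $\|\Phi_t\|^2=\|F_t\|^2$. Bounding those Taylor coefficients by the Leibniz rule gives
$$\|F_t\|\le Ct^ke^{-t^2/2}\max_{|\alpha|<k}|(\partial^\alpha F)(t^2b)|\qquad(t\ge1).$$
Combining the two bounds on $\|F_t\|$ proves the lemma. ∎

Let $DM=\overline{M^\circ}$, with left action $a\bar f=\overline{fa^\dagger}$. This is an exact contravariant involution of $\mathcal O$. It fixes every irreducible module, since each has a Hermitian structure. We use the same notation for $H'$.

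We have $(DM)^\circ=\overline M$, with $\bar m\,a=\overline{a^\dagger m}$. There is a tautological pairing $K_M(f,\bar m)=f(m)$ of $M^\circ$ with $(DM)^\circ$. Its limit pairing defines an $H'$-homomorphism
$$\eta_M:D\operatorname{Res}_bDM\longrightarrow\operatorname{Res}_bM,\qquad\phi(\eta_M\bar\psi)=K_M'(\phi,\psi).$$
It is natural in $M$, because $K_M$ and $\Psi$ are.

**Proposition 5.** *The map $\eta_M$ is an isomorphism for every $M\in\mathcal O$.*

*Proof.* Both functors are exact. By the five lemma and descending induction on $h(\tau)$, it suffices to treat $M=\Delta(\tau)$. Since $D$ acts trivially on Grothendieck groups, the source and target have the same length. So it suffices to prove injectivity. By flatness we may assume $|b|=1$.

Suppose the kernel is nonzero, and choose an $\mathbf h'$-eigenvector $\bar\psi\neq0$ of lowest weight in it. Then $\psi x'=0$ for all $x'$, and $K'_M(\cdot,\psi)=0$.

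Write $\Psi_b\psi=\overline F$ with $F\in\mathbb C[[\mathfrak h]]\otimes\tau$. Injectivity of $\Psi_b$ gives $F\ne0$, and (2) gives $y_vF=(v,b)F$. Thus Lemma 4 applies. Let $k$ be the integer it supplies.

Apply the proof of Proposition 3 with $P=(\operatorname{Res}_bM)^\circ[k]$, $Q=\mathbb C\psi$ and $q=b$. The limit of $u_1$ is zero for every $p$ near $b$. By the second assertion of Lemma 2,
$$G_1(\phi,\psi)=O\big(e^{t^2\operatorname{Re}(p,b)-\gamma t^2/2}\big)\qquad(\phi\in P),$$
uniformly in $p$.

Each $\Psi_p\phi$ is a finite linear combination of derivatives at $p$, so it can be applied to entire functions term by term. Using (4) in both arguments, we find a real constant $a$ such that
$$G_1(\phi,\psi)=t^a\,\Psi_p(\phi\, t^{-\mathbf h'})(F_{t^2}).$$
The operators $t^{\pm\mathbf h'}$ on $P$ grow at most polynomially. After shrinking the neighbourhood of $b$, we obtain
$$(\Psi_p\phi)(F_{t^2})=O\big(e^{(1-\gamma/4)t^2}\big)\qquad(\phi\in P),$$
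again uniformly in $p$.

By §2.3, $\Psi_p(P)$ has a basis consisting of the components of the derivatives at $p$ of order less than $k$ in the $\mathfrak h'$ directions. The change of basis from a fixed basis of $P$ is holomorphic and invertible in $p$. So these derivatives of $F_{t^2}$ satisfy the same bound near $b$ in $\mathfrak a$. Cauchy's estimates in the $\mathfrak a$ directions now give
$$(\partial^\alpha F)(t^2b)=O\big(e^{(1-\gamma/4)t^2}\big)\qquad(|\alpha|<k).$$
This contradicts Lemma 4. ∎

The existence of some isomorphism between these two functors follows from [Lo]. Our argument needs the particular map defined by (9) to be one.

## 5. Proof of Theorem A

Let $K$ be the pairing on $M^\circ$ dual to $\beta$. The isomorphism $M\cong DM$ given by $\beta$ identifies $K$ with $K_M$. Hence $K'_b$ is nondegenerate by Proposition 5. It is Hermitian by (9). Let $\beta_b$ be the dual form on $\operatorname{Res}_bM$. Property 1 was established after (9).

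If $\beta$ is positive definite, then (9) shows that $K_b'$ is positive semidefinite. Being nondegenerate, it is positive definite. This proves property 2.

In that case every submodule of $\operatorname{Res}_bM$ has an orthogonal complement, because the weight spaces are finite-dimensional and mutually orthogonal. So
$$\operatorname{Res}_bM=\bigoplus_iL_i\otimes V_i,\qquad V_i=\operatorname{Hom}_{H'}(L_i,\operatorname{Res}_bM),$$
with the $L_i$ irreducible, unitary and pairwise nonisomorphic. By Schur's lemma, the formula
$$\beta_b(fm,gm')=\langle f,g\rangle\,\beta_{L_i}(m,m')$$
defines a positive definite form on $V_i$. By property 1 it is invariant under monodromy. ∎

## 6. Proof of Theorem B

The support of the graded $\mathbb C[\mathfrak h]$-module $L$ is a union of $\ell$ linear subspaces of dimension $d$. By §2.2, the length of $L$ at the generic point of each is $\dim\operatorname{Res}_bL$. The usual formula for the leading term of the Hilbert polynomial gives
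$$\dim L_{\le T}=\ell\,\dim(\operatorname{Res}_bL)\,\frac{T^d}{d!}+o(T^d).$$
Since $\beta_b$ is nondegenerate, it suffices to prove the asserted lower bounds for $i_+$ and $i_-$. Replacing $\beta$ by $-\beta$, we need only treat $i_+$. Put $T=t^2$.

**Step 1: test vectors.** Fix $\epsilon>0$. Choose finitely many disjoint closed balls $U_j$ in $W\mathfrak a_{\rm reg}\cap\{|p|<1\}$ with total volume at least $(1-\epsilon)\ell\pi^d/d!$. Choose a chart containing each ball. In that chart, choose a $K'$-positive subspace $P_j\subset N^\circ$ of dimension $i_+(\beta_b)$, and give it the inner product $K'$.

Let $\mathcal E=\bigoplus_jL^2(U_j,P_j)$. Define $A_t:\mathcal E\to(L_{\le t^2})^*$ by
$$A_tf=(t^2/\pi)^{d/2}\int e^{-t^2|p|^2/2}\,\Psi_{tp}(f(p))\big|_{L_{\le t^2}}\,dp.$$
The form $K(A_tf,A_tf)$ has the form-valued integral kernel
$$k_t(p,q)=(t^2/\pi)^de^{-t^2(|p|^2+|q|^2)/2}\sum_{\mu\le t^2}K_\mu(\Psi_{tp}\,\cdot,\Psi_{tq}\,\cdot).$$

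**Step 2: the kernel.** Put
$$\Pi_t(p,q)=(t^2/\pi)^d\,e^{t^2\left((p,q)-|p|^2/2-|q|^2/2\right)}.$$
We claim that for some $\theta>0$, uniformly for $p\in U_i$ and $q\in U_j$,
$$k_t(p,q)=\mathbf 1_{i=j}\,\Pi_t(p,q)K'+O\Big(t^{2d-2}\sum_{w\in W}e^{-t^2|wp-q|^2/2}\Big)+O(e^{-\theta t^2}). \tag{12}$$
By compactness it suffices to prove this near each pair $(p_0,q_0)$.

First we remove the cutoff. Let $\rho=|p_0||q_0|$ and choose $R$ with $\rho<R<1$. By (4) and Lemma 1,
$$\sum_{\mu>t^2}\|K_\mu(\Psi_{tp}\,\cdot,\Psi_{tq}\,\cdot)\|\le Ct^C\sum_{\mu>t^2}\frac{(Rt^2)^\mu}{\Gamma(\mu+1)}\le Ct^CR^{t^2}e^{t^2}.$$
The Gaussian factor in $k_t$ is at most $e^{-t^2|p||q|}$, and $\rho e^{1-\rho}<1$. For $R$ close to $\rho$ and $(p,q)$ close to $(p_0,q_0)$, removing the cutoff therefore changes $k_t$ by an exponentially small amount.

Next use (5) to move $p_0$ and $q_0$ into $\mathfrak a_{\rm reg}$, moving them to the same point if they lie in the same orbit. Up to constant changes of frame, the full sum becomes one of the forms $G_w$. There are three cases.

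- If $p_0=q_0$, we may take $w=1$, and (12) follows from the first line of (8).
- If $p_0\ne q_0$ but $Wp_0=Wq_0$, then $w\notin W'$. The second line of (8) bounds the kernel by the first error term in (12).
- If $Wp_0\ne Wq_0$, then (6) and Gronwall's inequality give
$$\|G_w\|\le C\exp\big(t^2\max_{g\in W}\operatorname{Re}(p,gq)+Ct\big).$$
After multiplication by the Gaussian factor, this is exponentially small.

In the last two cases $\Pi_t(p,q)$ is also exponentially small. This proves (12).

**Step 3: counting.** Let $\Pi_{t,j}$ be the operator on $L^2(U_j)$ given by
$$(\Pi_{t,j}f)(q)=\int_{U_j}\Pi_t(p,q)f(p)\,dp.$$
The error kernel in (12) has integral $O(t^{-2})$ in either variable. By Schur's test,
$$K(A_tf,A_tf)=\sum_j\langle(\Pi_{t,j}\otimes1)f_j,f_j\rangle+O(t^{-2})\|f\|^2. \tag{13}$$

We finish with the classical trace argument for concentration operators; compare [La]. The operator $\Pi_{t,j}$ is a compression of the Bargmann orthogonal projection, so its eigenvalues $\lambda$ lie in $[0,1]$. Moreover,
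$$\operatorname{tr}\Pi_{t,j}=(t^2/\pi)^d\operatorname{vol}U_j,$$
$$\operatorname{tr}\Pi_{t,j}^2=(t^2/\pi)^{2d}\iint_{U_j\times U_j}e^{-t^2|p-q|^2}dp\,dq=(t^2/\pi)^d(\operatorname{vol}U_j+o(1)).$$
Thus $\sum\lambda(1-\lambda)=o(t^{2d})$, and the eigenvalues below $1/2$ contribute $o(t^{2d})$ to the trace. At least $(t^2/\pi)^d(\operatorname{vol}U_j-o(1))$ eigenvalues are therefore at least $1/2$.

Tensor the corresponding eigenspaces with $P_j$ and sum over $j$. By (13), for large $t$ the form $K(A_tf,A_tf)$ is positive definite on the resulting space. So $A_t$ is injective there and has positive image. Hence
$$i_+(\beta|_{L_{\le t^2}})\ge(1-\epsilon)\,\ell\, i_+(\beta_b)\frac{t^{2d}}{d!}-o(t^{2d}).$$
Letting $\epsilon\to0$ completes the proof. ∎

## 7. Annihilators and supports

For real reflection groups, Etingof and Stoica proved that an irreducible unitary module has radical annihilator in $\mathbb C[\mathfrak h]$ [ES, §4]. In particular, $\mathfrak h^*$ kills every finite-dimensional unitary module. This is the starting point of [N, Theorem 1.1], but it fails for cyclic groups of order at least three. The following replacement holds for every $W$.

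**Corollary C.** *Let $L$ be irreducible and unitary. If $f\in\mathbb C[\mathfrak h]^W$ vanishes on the support of $L$, then $f$ and all its first partial derivatives annihilate $L$.*

*Proof.* We first show that invariants without constant term kill any finite-dimensional unitary module $E$. We have $\sum_iy_ix_i=\mathbf h+\zeta_1$ with $\zeta_1$ central in $\mathbb CW$. If $m\in E_\mu$ has $W$-type $\sigma$, then
$$\sum_i\|x_im\|^2=(\mu+\zeta_1|_\sigma)\|m\|^2. \tag{14}$$
Suppose $J=\mathbb C[\mathfrak h]^W_+E$ is nonzero. Choose $0\ne m\in J$ of maximal weight $\mu$ and of a single type $\sigma$. All $x_im$ vanish, so $\mu+\zeta_1|_\sigma=0$. By the definition of $J$, the type $\sigma$ also occurs in $E$ at a smaller weight. There the right side of (14) is negative, a contradiction.

Now let $L$ have support $W\mathfrak a$. By Theorem A, $\operatorname{Res}_bL$ is a finite-dimensional unitary $H'$-module for $b\in\mathfrak a_{\rm reg}$. Since
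$$f\in\mathbb C[\mathfrak a]\otimes\mathbb C[\mathfrak h']^{W'}_+,$$
the first paragraph shows that $f$ kills the completion of $L$ along $\mathfrak a_{\rm reg}$. By symmetry, $fL$ is supported on the closed $W$-stable set $W\mathfrak a\setminus W\mathfrak a_{\rm reg}$.

The elements supported on this set form an $H$-submodule. Indeed, the set is cut out by invariants, and $[y_v,g]=\partial_vg$ for invariant $g$. This submodule is proper, hence zero. Therefore $fL=0$, and $\partial_vf=[y_v,f]$ also kills $L$. ∎

The next corollary extends the constraint on the shape of supports in [N, Corollary 1.4] to all levels and all real parameters. It gives necessary conditions only.

**Corollary D.** *Let $W=G(r,1,n)$ with $r\ge2$, and let $c_0$ be the value of $c$ on transpositions. Let $L$ be irreducible and unitary. The stabilizer of a generic point of its support is conjugate to one of:*

- *$G(r,1,n_0)$, with $0\le n_0\le n$;*
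- *$G(r,1,n_0)\times S_e^{\,m}$, with $e\geq2$, $n=n_0+em$ and $c_0=\pm1/e$.*

*In both cases $H_c(G(r,1,n_0))$ has a nonzero finite-dimensional unitary module, and all $x_i^{r-1}$ act by zero on every such module.*

*Proof.* We use the following consequence of the type A classifications of unitary modules [ES] and supports [Wi]. An irreducible unitary module for $S_k$ either has full support, or has generic stabilizer $S_e^m$ with $k=em$ and $c_0=\pm1/e$.

The generic stabilizer for $L$ is conjugate to $G(r,1,n_0)\times Y$, where $Y$ is a Young subgroup of $S_{n-n_0}$. Restrict $L$ to $G(r,1,n_0)\times S_{n-n_0}$. By Theorem A, the result is a direct sum of modules $L_1\otimes L_2$ with both factors irreducible and unitary.

By §2.2, the support of this restriction is the transverse slice to the support of $L$. It therefore has a component with generic stabilizer $G(r,1,n_0)\times Y$. So for some summand, $L_1$ is finite-dimensional and $L_2$ has generic stabilizer $Y$. The type A result gives the two alternatives.

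The last assertion is Corollary C applied to $f=\sum_i x_i^r$. ∎

## References

- **[BE]** R. Bezrukavnikov and P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009), 397–425.
- **[ES]** P. Etingof and E. Stoica, with an appendix by S. Griffeth, *Unitary representations of rational Cherednik algebras*, Represent. Theory 13 (2009), 349–370.
- **[GGOR]** V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003), 617–651.
- **[G]** S. Griffeth, *Unitary representations of cyclotomic rational Cherednik algebras*, arXiv:1106.5094.
- **[La]** H. J. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967), 37–52.
- **[Lo]** I. Losev, *On isomorphisms of certain functors for Cherednik algebras*, Represent. Theory 17 (2013), 247–262.
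- **[N]** E. Norton, *Unitary representations of type B rational Cherednik algebras and crystal combinatorics*, arXiv:2008.05464.
- **[RJ]** M. Rösler and M. de Jeu, *Asymptotic analysis for the Dunkl kernel*, arXiv:math/0202083.
- **[SA]** S. Shelley-Abrahamson, *The Dunkl weight function for rational Cherednik algebras*, arXiv:1803.00440.
- **[St]** E. Stoica, *Unitary representations of Hecke algebras of complex reflection groups*, arXiv:0910.0680.
- **[Wi]** S. Wilcox, *Supports of representations of the rational Cherednik algebra of type A*, arXiv:1012.2585.
- **[Z]** X. Zhao, *A diagrammatic approach to unitary representations of rational Cherednik algebras*, DPhil thesis, University of Oxford, 2022.
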